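# Complex-time approach to black hole merger waveforms: The universal diffraction pattern of a plunge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black hole merger signals are smooth and keep little memory of how the binary was prepared. Jaramillo and Krishnan proposed that both facts follow from diffraction on a fold caustic, which gives an Airy-function waveform with amplitude scaling as $\omega^{1/6}$. The caustic was a postulate. We derive the geometric optics limit of the waveform from the linearized Einstein equations, for a small body on any timelike geodesic that plunges into a Schwarzschild black hole of mass $M$. We prove that each multipole of the complete signal, ringdown included, is holomorphic in the strip $|\mathrm{Im}\,u|<4\pi M$ of complex retarded time, and that this width is exact for every orbit. Fold caustics occur only at complex times, and they never reach the strip. The high-frequency signal is instead diffracted from the point where the body meets the curvature singularity, at advanced time $v_S$. For non-radial orbits this produces branch points $(u-v_S\mp4\pi iM)^{-1/4}$ and a spectrum $\omega^{-3/4}e^{i\omega v_S-4\pi M\omega}$. We obtain the coefficient and its first correction in closed form. Their moduli do not depend on the orbital energy. For radial orbits the power is $\omega^{-7/4}$.

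## I. Introduction: the origin of simplicity in merger waveforms

### A. Merger waveforms at high frequency: a status overview

Simulations and observations agree on the shape of a black hole merger signal: a chirp, a peak and a rapid decay. Post-Newtonian theory accounts for the chirp and black hole perturbation theory for the decay. Why the passage between them is so featureless is less well understood.

Jaramillo and Krishnan [1] offered an explanation from catastrophe optics. They assumed that the merger is a caustic of the geometric optics limit of the waveform. With time as the only control parameter, the stable caustic is the fold, whose diffraction pattern is the Airy function. Their model predicts an amplitude scaling as $\omega^{1/6}$, and a "caustic time" after the peak at which a ringdown must be attached separately. They left open its derivation from the Einstein equations. The programme has since been linked to Painlevé equations [2], and a fold has been identified in the orbital dynamics at the onset of the plunge [3]. To our knowledge, no caustic has been derived for the waveform itself.

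The question can be posed exactly when one body is much lighter than the other [4–6]. In this limit the fall-off of the spectrum has been studied by numerical fits. Mitsou fitted an exponential times a power for radial infall [7]. Oshita compared plunge spectra with a Boltzmann factor and with the greybody factor [8]. Rosato, Yi, Berti and Pani model merger spectra as the black hole reflection amplitude times a power of $\omega$ with a fitted exponent [9].

### B. Simplicity, universality and complex-time singularities

The high-frequency content of a signal is determined by its singularities, which may lie at complex times. Simplicity can then be measured by their distance from the real axis. Universality means that their position and type are insensitive to the orbit.

The curvature singularity is known to produce complex-time singularities in AdS correlators [10], and to control highly damped quasinormal modes [11]. Arnaudo and Withers found such "bouncing" singularities in the Schwarzschild Green function and showed that they fix where its mode expansion converges [12].

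The closest work to ours is by Kuntz [13]. He found that the overtone sum for a plunging particle converges after the retarded time $u=v_S$, where $v_S$ is the advanced time at which the particle hits $r=0$. His argument requires that no other singular point of the complexified trajectory interferes, and he checked this numerically for several orbits. The competing points that he mentions are precisely the fold caustics of the problem. Ref. [13] does not treat the real-frequency spectrum or the singularities of the waveform itself.

### C. A complex-time approach to the plunge

We settle the competition between folds and the curvature singularity for every plunge, and we compute the resulting diffraction pattern. For a body of mass $\mu$ and specific angular momentum $L>0$, the leading term is

$$
\tilde h_{\ell m}(\omega)\simeq-\frac{2^{3/4}\pi^{5/2}e^{i\pi/8}}{\Gamma(7/8)^2}\,\mu L\;\overline{{}_{-2}Y_{\ell m}(\tfrac\pi2,\phi_S)}\;\frac{e^{i\omega v_S-4\pi M\omega}}{(M\omega)^{3/4}},
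\tag{1}
$$

where $\phi_S$ is the azimuth at which the body reaches $r=0$. There is no free function or fitted parameter.

Section II studies the complex rays, first in two examples and then in general. Section III adds diffraction, with error bounds. Section IV states the result and compares it with the Airy model. We use $G=c=1$, and set $M=1$ in Secs. II and III.

## II. Complex rays: the skeleton of a plunge waveform

### A. The arrival-time function

Let $f=1-2/r$, $r_*=r+2\ln(r/2-1)$, $u=t-r_*$ and $v=t+r_*$. Consider a timelike geodesic in the plane $\theta=\pi/2$, with specific energy $E$ and angular momentum $L\ge0$. A dot denotes $d/d\tau$, and $p=-\dot r$. Then

$$
p^2=E^2-\mathcal V,\quad \mathcal V=f\Big(1+\frac{L^2}{r^2}\Big),\quad \dot\phi=\frac{L}{r^2},\quad \dot v=\frac{E-p}{f},
\tag{2}
$$

$$
\dot u=\frac{E+p}{f}=\frac{1+L^2/r^2}{E-p}.
\tag{3}
$$

We call the geodesic a *plunge* if it crosses the future horizon and did not emerge from the past horizon. A plunge has $p>0$ throughout. It is either a capture from infinity, with $E\ge1$, or a spiral from a circular orbit of radius $3<r_0\le6$. It reaches $r=0$ at finite values $v_S$ and $\phi_S$, and we define

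$$u_S=v_S+4\pi i .$$

At high frequency and fixed multipole the rays are radial. Those received at time $u$ leave the body at the solutions of $u(\tau)=u$, and two of them coalesce where $\dot u=0$. By Eq. (3), this never happens on the real exterior worldline. For $L>0$ it does happen at the complex points $r=\pm iL$, $p=-E$. These are simple zeros of $\dot u$, that is, folds.

#### 1. Example 1: radial fall from rest

Take $E=1$, $L=0$ and $r=2s^2$. Then

$$
u=v_S-\tfrac43s^3-2s^2-4s-4\ln(s-1).
\tag{4}
$$

Passing below the horizon point $s=1$ adds $4\pi i$ to $u$. The only critical point is $s=0$, where $u=u_S+s^4+\dots$

#### 2. Example 2: the plunge from the innermost stable circular orbit

Here $E=\sqrt{8/9}$, $L=2\sqrt3$ and $r=6s^2/(s^2+2)$, with $s=(\phi_S-\phi)/\sqrt6$. Equation (3) gives

$$
\frac{du}{ds}=-\frac{36\,s^3(s^2-s+1)}{(s-1)(s^2+2)^2},
\tag{5}
$$

$$
u=v_S-36s-4\ln(s-1)+2\ln\Big(1+\frac{s^2}{2}\Big)+44\sqrt2\arctan\frac{s}{\sqrt2}+\frac{12(1-2s)}{s^2+2}-6 .
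\tag{6}
$$

Near $s=0$ we have $u=u_S+\frac94s^4+\dots$ The fold at $s=e^{-i\pi/3}$ has

$$
\mathrm{Im}\,u=24\sqrt3+\frac{7\pi}{3}-22\sqrt2\ln(\sqrt2+\sqrt3)\approx13.24 .
\tag{7}
$$

This exceeds $4\pi\approx12.57$ by only five percent. Which point dominates for a general orbit is therefore not evident.

### B. The general plunge: a strip free of caustics

**Proposition 1.** *For every plunge, $r$, $p$, $\phi$ and $\tau$ extend holomorphically in $u$ to a neighbourhood of every point of the strip $0\le\mathrm{Im}\,u\le4\pi$, except $u_S$. The part of the upper edge to the right of $u_S$ is the real worldline inside the black hole. On the part to the left of $u_S$, and in the open strip,*

$$
\mathrm{Im}\,v>0,\qquad \mathrm{Im}\,r_*<0 .
\tag{8}
$$

*Away from $u_S$ we have $\mathrm{Re}\,r>0$, so the strip contains no fold.*

**Proof.** *Step 1: the range of $r$.* We have $r=2+2W_0(e^{r_*/2-1})$, where $W_0$ is the principal Lambert function. Let $Q$ be the image of $-2\pi<\mathrm{Im}\,r_*<0$. From the range of $W_0$ [14], $Q$ is bounded by the half-axis $r\ge0$ and the curve

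$$r=2(1-\eta\cot\eta)-2i\eta,\qquad 0<\eta<\pi .$$

Hence $\bar Q\setminus\{0\}$ lies in $\mathrm{Re}\,r>0$, $\mathrm{Im}\,r\le0$. Also, $r\to0$ in $Q$ only when $r_*\to-2\pi i$.

If $\mathrm{Re}\,r>0>\mathrm{Im}\,r$, then $\arg f\in(-\pi,0)$ and $\arg(1+L^2/r^2)\in[0,\pi)$. Therefore

$$
\mathcal V(r)\notin(-\infty,0]\qquad\text{for }\mathrm{Re}\,r>0>\mathrm{Im}\,r .
\tag{9}
$$

With $u$ as the parameter, the equations of motion are

$$
\frac{dr}{du}=-\frac{p(E-p)}{1+L^2/r^2},\qquad
\frac{dp}{du}=\frac{\mathcal V'(r)(E-p)}{2(1+L^2/r^2)},
\tag{10}
$$

$$
w:=\frac{dv}{du}=\frac{E-p}{E+p},\qquad \frac{dr_*}{du}=-\frac{p}{E+p}.
\tag{11}
$$

For each $\epsilon>0$, the right-hand sides of (10) are holomorphic and bounded on a uniform neighbourhood of $\{r\in\bar Q,\ |r|\ge\epsilon,\ p^2=E^2-\mathcal V\}$. So a solution defined on a strip, with $r\in Q$, extends holomorphically to each boundary point at which $r$ does not tend to zero. The functions $\tau$ and $\phi$ follow by quadrature.

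*Step 2: the two ends.* The variable $q=e^{-u/4}=e^{-v/4}e^{r/2}(r/2-1)$ is an analytic coordinate on the worldline at the horizon. Both $r$ and $v$ are real power series in $q$, with positive and negative linear coefficient respectively. Moreover $dr_*/du\to-1/2$. Thus for large $\mathrm{Re}\,u$ and $0<\mathrm{Im}\,u<4\pi$, the inequalities (8) hold and $r$ is not real.

At the early end, we expand $du/dr=-(E+p)/(fp)$ about $r=\infty$ or $r=r_0$, integrate, and invert in a narrow sector $|\arg(-u)|<\theta_0$. To leading order, with positive constants of proportionality:

- for a capture with $E>1$, $r\propto-u$ and $p$ tends to a positive constant;
- for a capture with $E=1$, $r\propto(-u)^{2/3}$ and $p\propto(-u)^{-1/3}$;
- for $r_0=6$, $6-r\propto u^{-2}$ and $p\propto(-u)^{-3}$;
- for $r_0<6$, $r_0-r\propto e^{\lambda u}$, with $\lambda^2=(6-r_0)/r_0^4<1/27$. Here $r$ is a real power series in $e^{\lambda u}$.

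Far out in the sector the solution is holomorphic, $r=O(|u|)$, $\mathrm{Re}\,r_*>0$, $d\phi/du$ is bounded, and $w$ tends to a positive constant.

Integrating $w$ upward from the real axis gives $\mathrm{Im}\,v>0$. In the first three cases $\mathrm{Re}(dr_*/du)<0$, which gives $\mathrm{Im}\,r_*<0$ in the same way. In the last case this inequality holds for $0<\mathrm{Im}\,u\le4\pi$ because $4\pi\lambda<\pi$.

*Step 3: continuation.* Let $\sigma\le4\pi$ be the largest number such that the solution is holomorphic and satisfies (8) for $0<\mathrm{Im}\,u<\sigma$. It is positive, by Step 2 and because $w>0>dr_*/du$ on the real axis. In this strip

$$\mathrm{Im}\,r_*=\tfrac12(\mathrm{Im}\,v-\mathrm{Im}\,u)>-\sigma/2,$$

so $r\in Q$.

If $\sigma=4\pi$, the far right of the upper edge has $q<0$ and is the interior worldline. Along that worldline $\mathrm{Im}\,u=4\pi$ and $du/dr>0$. It therefore fills the half-line $\mathrm{Re}\,u>v_S$, and $r\to0$ at $u_S$.

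Now let $\mathrm{Im}\,u_1=\sigma$, with $\mathrm{Re}\,u_1<v_S$ if $\sigma=4\pi$. We exclude three possibilities.

(a) *The solution is regular at $u_1$ and $r(u_1)$ is real.* Since $\mathrm{Im}\,r\le0$ along the edge, $dr/du$ is real at $u_1$. As $p^2$ is real, Eq. (10) shows that $p$ is real. The solution then stays real along the edge to the right of $u_1$. It also stays away from $r=0$, because $|p|>E$ for $0<r<2$, so that $dr/du>0$ there. If $\sigma<4\pi$, this contradicts Step 2. If $\sigma=4\pi$, it contradicts $r\to0$ at $u_S$.

(b) *$r\to0$ as $u\to u_1$.* This requires $\sigma=4\pi$. For either sign of $p$, integrating $du/dr$ gives $u-u_1=\frac14r^2(1+\dots)$, a convergent real series in $r^{1/2}$. Inverting, $r^{1/2}$ is a real series in $(u-u_1)^{1/4}$. The root is the principal one, because $r\in Q$ when $\arg(u-u_1)\in(-\pi,0)$. So $r$ is real just to the right of $u_1$, which (a) excludes.

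(c) *$\mathrm{Im}\,v(u_1)=0$.* By (a) and (b), $\mathrm{Re}\,r>0>\mathrm{Im}\,r$ at $u_1$, and $v$ is holomorphic there. The function $\mathrm{Im}\,v$ has a boundary minimum at $u_1$. Its tangential derivative $\mathrm{Im}\,w$ vanishes, and its outward derivative $\mathrm{Re}\,w$ is non-positive. Equations (2) and (11) then give

$$\mathcal V=\frac{4E^2w}{(1+w)^2}\le0,$$

contrary to (9).

Hence the solution is regular at $u_1$ and satisfies (8) there. If $\sigma<4\pi$, compactness and Step 2 would allow us to increase $\sigma$. So $\sigma=4\pi$, and the statements about the upper edge follow. ∎

### C. Universal form of the singular point

Define

$$
x=-r_*-2\pi i=-r-2\ln(1-r/2)=\tfrac14r^2+O(r^3),\qquad \xi=x^{1/4},
\tag{12}
$$

with $\xi>0$ on the interior worldline. The open strip of Proposition 1 is mapped into $-2\pi<\mathrm{Im}\,x<0$. With $t_S=v_S+2\pi i$, we have the exact relations

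$$
u-u_S=(t-t_S)+x,\qquad v-v_S=(t-t_S)-x .
\tag{13}
$$

Near $u_S$ the trajectory is given by convergent expansions in $\xi$, with $r=2\xi^2[1+O(\xi^2)]$.

For $L>0$, we have $p=\sqrt2Lr^{-3/2}[1+O(r)]$, and so

$$
\phi-\phi_S=-2\xi[1+O(\xi^2)],\qquad \frac{r\dot v}{L}=\xi[1+O(\xi^2)],\qquad t-t_S=O(\xi^7).
\tag{14}
$$

For $L=0$, we have $p=\xi^{-1}[1+O(\xi^2)]$, and so

$$
\dot v^2d\tau=-x^{1/4}[1+O(\xi)]\,dx,\qquad t-t_S=O(\xi^5).
\tag{15}
$$

In particular, every non-radial plunge has the same quartic germ,

$$
u-u_S\simeq\tfrac1{16}(\phi-\phi_S)^4 .
\tag{16}
$$

## III. Diffraction at the curvature singularity

### A. Assumptions and the exact radiation integral

Our setting is the following.

1. The field is the retarded solution of the linearized Einstein equations, sourced by a point mass $\mu$ on a plunge.
2. The multipole $(\ell,m)$ is fixed, with $\ell\ge2$. Constants in error bounds may depend on $\ell$, $m$, $E$ and $L$.
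3. The waveform is the tempered distribution defined by its Fourier transform. The early end of the source integral is an Abel limit: we insert $e^{\epsilon u}$ and let $\epsilon\to0^+$. This is the usual regularization that discards oscillating boundary terms [5, 15]. No choice made at bounded frequencies affects what follows.

We write

$$h_+-ih_\times=\frac1r\sum_{\ell m}h_{\ell m}(u)\,{}_{-2}Y_{\ell m},\qquad \tilde h_{\ell m}(\omega)=\int e^{i\omega u}h_{\ell m}\,du .$$

Set $N=\ell(\ell+1)$ and $\Lambda=N-2$. Our harmonics satisfy

$$\sqrt N\,{}_{-1}Y=(\partial_\theta+m\csc\theta)Y,\qquad \sqrt\Lambda\,{}_{-2}Y=(\partial_\theta+m\csc\theta-\cot\theta)\,{}_{-1}Y .$$

We abbreviate $\bar Y_j=\overline{{}_{-j}Y_{\ell m}(\pi/2,\phi)}$, which is proportional to $e^{-im\phi}$.

Let $X$ solve the Regge–Wheeler equation

$$
X''+(\omega^2-V)X=0,\qquad V=f\Big(\frac N{r^2}-\frac6{r^3}\Big),
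\tag{17}
$$

where a prime on $X$ denotes $d/dr_*$. We take $X\propto e^{-i\omega r_*}$ at the horizon and $X\sim e^{-i\omega r_*}+\mathcal Re^{i\omega r_*}$ at infinity.

Poisson and Sasaki give the solution of the Teukolsky equation in terms of $X$ (Ref. [16], Eqs. (2.10)–(2.15)). The projections of the four-velocity on their tetrad vectors $n$ and $\bar m$ are $-f\dot v/2$ and $-iL/(\sqrt2r)$. Their formula then reads

$$
\tilde h_{\ell m}=\frac{8\pi i\mu}{\omega(N\Lambda-12i\omega)}\int\frac{d\tau}{r}\,e^{i\omega t}
\Big[-\frac{L^2}{2r^2}\bar Y_2\mathcal D_2-i\sqrt\Lambda\frac{L\dot v}{r}\bar Y_1\mathcal D_1+\frac{\sqrt{N\Lambda}}{2}\dot v^2\bar Y_0\mathcal D_0\Big]X .
\tag{18}
$$

The integral runs over the exterior worldline. With $P=X'+i\omega X$,

$$
\begin{aligned}
\mathcal D_2X&=12\,(X'+fX/r)+2\Lambda rP+N\Lambda X,\\
\mathcal D_1X&=(2i\omega r^2+Nr)P+NfX,\\
\mathcal D_0X&=2(i\omega r^2+r-3)P+f(N-6/r)X .
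\end{aligned}
\tag{19}
$$

Equatorial symmetry gives $\tilde h_{\ell m}(-\omega)=(-1)^\ell\,\overline{\tilde h_{\ell,-m}(\omega)}$ [16]. It is therefore enough to take $\omega\to+\infty$.

### B. The wave field: a uniform Hankel approximation

The Bessel approximation near $r=0$ is that of Motl and Neitzke [11]. We need it at real frequency and with a uniform error bound.

Let $G$ be the half-plane $\mathrm{Im}\,x\ge-3\pi$, with the half-axis $i[0,\infty)$ and the quadrant $\{\mathrm{Re}\,x>0,\ \mathrm{Im}\,x>2\pi\}$ removed. On $G$ we take $-3\pi/2<\arg x<\pi/2$.

The function $r(x)$ is holomorphic on $G$ and tends to zero only as $x\to0$. It approaches $2$ exponentially on the right, and $r\sim-x$ at infinity on the left [14]. Near the origin, $V=12r^{-4}+O(r^{-3})$. Hence $|V-3/(4x^2)|\le C|x|^{-3/2}$ on all of $G$.

With $z=\omega x$, Eq. (17) becomes

$$
F_{zz}+F=\omega^{-2}VF=\Big[\frac3{4z^2}+e(z)\Big]F,\qquad |e(z)|\le C\omega^{-1/2}|z|^{-3/2}.
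\tag{20}
$$

We use three solutions:

- the horizon solution $F_H\sim e^{iz}$ as $\mathrm{Re}\,z\to+\infty$;
- the direct solution $F_d\sim e^{iz}$ as $\mathrm{Re}\,z\to-\infty$;
- the reflected solution $F_r\sim e^{-iz}$ as $\mathrm{Re}\,z\to-\infty$.

A superscript $0$ denotes the corresponding solution with $e(z)=0$. Writing $H_\nu=H^{(1)}_\nu$ for the Hankel function,

$$
F_H^0=k\sqrt z\,H_1(z)=F_d^0+2iF_r^0,\qquad k=\sqrt{\pi/2}\;e^{3\pi i/4}.
\tag{21}
$$

The second equality follows from the connection formula [17]

$$H_\nu(\zeta e^{-i\pi})=(-1)^\nu\big[2H^{(1)}_\nu(\zeta)+H^{(2)}_\nu(\zeta)\big],\qquad\nu=0,1 .$$

**Proposition 2.** *Let $F$ be one of the three solutions, and $e^{\pm iz}$ its defining exponential. Suppose that the horizontal half-line from $z$ to the end where $F$ is normalized lies in $\omega G$, at distance at least $1/2$ from the origin. Then, uniformly in $z$ and $\omega\ge1$,*

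$$
|F|+|F_z|\le C|e^{\pm iz}|,\qquad |F-F^0|+|F_z-F_z^0|\le C\omega^{-1/2}|e^{\pm iz}| .
\tag{22}
$$

*Moreover,*

$$
X=e^{-2\pi\omega}\frac{F_H}{A},\quad F_H=AF_d+BF_r,\quad A=1+O(\omega^{-1/2}),\quad B=2i+O(\omega^{-1/2}),
\tag{23}
$$

*and $\mathcal R=e^{-4\pi\omega}B/A$.*

**Proof.** The function $g=e^{\mp iz}F$ solves the Volterra equation

$$
g(z)=1+\int_z^{\infty}\frac{e^{\pm2i(z'-z)}-1}{\pm2i}\,\omega^{-2}V(z'/\omega)\,g(z')\,dz'
$$

along the stated half-line. There $z'-z$ is real, so the kernel and its $z$-derivative have modulus at most one.

The $L^1$ norm of $3/(4z'^2)$ along the half-line is bounded, and that of $e(z')$ is $O(\omega^{-1/2})$. Gronwall's inequality, applied to $g$ and then to $g-g^0$, gives (22).

The point $z=-i$ is admissible for all three solutions. Evaluating their Wronskians there and using (21) gives $A$ and $B$. The expressions for $X$ and $\mathcal R$ follow from $e^{-i\omega r_*}=e^{-2\pi\omega}e^{iz}$. ∎

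### C. Localization of the radiation integral

We use $u$ as the integration variable in (18). By Proposition 1, we may move the contour so that it passes through the point $z=-i$, just below $u_S$. To the left of this point we split $F_H=AF_d+BF_r$. We then deform the three pieces separately, with a small fixed $\delta>0$.

- The $F_H$ piece follows $z=-i+\rho e^{i\pi/4}$, $\rho\ge0$, until $\mathrm{Im}\,u=4\pi+\delta$. It then runs horizontally in $u$ to $+\infty$.
- The $F_d$ piece follows $z=-i+\rho e^{3\pi i/4}$ until $\mathrm{Im}\,u=4\pi+\delta$. It then runs horizontally to the left.
- The $F_r$ piece follows $z=-i+\rho e^{-3\pi i/4}$ until $\mathrm{Im}\,u=4\pi-\delta$. It then runs horizontally to the left.

The last two pieces are oriented toward $z=-i$. Once they are far inside the early-time sector of Step 2, we continue them along straight lines tilted slightly upward.

For small $\delta$ the geodesic is holomorphic on the regions swept out, and Proposition 2 applies on all three contours. Near $u_S$ this follows from $u-u_S=x[1+O(\xi)]$. At the two ends it follows from Step 2. On the remaining compact parts it follows by continuity from Proposition 1: on the upper edge, $x>0$ to the right of $u_S$, and $-2\pi<\mathrm{Im}\,x<0$ to the left.

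**The distant parts.** By (22) and (23), the integrand is bounded by powers of $\omega$ and $|u|$, times $|e^{-im\phi}|$, times

$$
e^{-\omega\,\mathrm{Im}\,u}\quad(F_H,\ F_d),\qquad\quad e^{-4\pi\omega-\omega\,\mathrm{Im}\,v}\quad(F_r).
$$

Beyond the three initial rays, $\mathrm{Im}\,u\ge4\pi+\delta$ on the first two contours. On the third, (8) bounds $\mathrm{Im}\,v$ below by a positive constant.

At the late end, the factor $d\tau/du=O(e^{-\mathrm{Re}\,u/4})$ ensures convergence. On the tilted lines, $\mathrm{Im}\,u$ and $\mathrm{Im}\,v$ grow linearly and $d\phi/du$ is bounded. The integrand therefore decays exponentially there when $\omega$ is large.

The Abel factor justifies the deformation at the early end, and it can afterwards be removed by dominated convergence. The distant parts contribute $O(e^{-(4\pi+\delta')\omega})$ for some $\delta'>0$.

**The three rays.** Here $|z|\ge1/\sqrt2$, and the relevant exponential satisfies $|e^{\pm iz}|\le Ce^{-|z|/\sqrt2}$. Also

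$$e^{i\omega t}e^{-2\pi\omega}=e^{i\omega u_S}e^{i\omega(t-t_S)} .$$

By (14) and (15), $|\omega(t-t_S)|\le C\delta^{1/4}|z|$. We choose $\delta$ so that this is at most $|z|/4$. All remainders are then dominated by a power of $|z|$ times $e^{-|z|/4}$, and can be integrated. In units of the prefactor:

- a remainder $O(\xi^j)$ contributes $O(\omega^{-j/4})$;
- replacing $F,A,B$ by $F^0,1,2i$ costs $O(\omega^{-1/2})$;
- dropping $e^{i\omega(t-t_S)}$ costs $O(\omega^{-3/4})$ if $L>0$, and $O(\omega^{-1/4})$ if $L=0$;
- extending the rays to infinity costs an exponentially small amount.

Next we substitute $d/dr_*=-\omega\,d/dz$ and $r^2\simeq4z/\omega$ in (19). Up to errors of relative order $\omega^{-1/2}$, controlled in the same way, we find $\mathcal D_j=-12\omega\hat{\mathcal D}_j$ with

$$
\hat{\mathcal D}_2F=F_z+\frac F{2z},\qquad
\hat{\mathcal D}_1F=\frac{2z}3(F+iF_z),\qquad
\hat{\mathcal D}_0F=\Big(\frac{2z}3+\frac i2\Big)(F+iF_z)-\frac F{4z}.
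\tag{24}
$$

Using $H_1'=H_0-H_1/z$, we get $\hat{\mathcal D}_jF_H^0=k\sqrt z\,g_j$, where

$$
g_2=H_0,\qquad g_1=\tfrac23z(H_1+iH_0)-\tfrac i3H_1,\qquad g_0=g_1+\tfrac i2H_1-\tfrac12H_0 .
\tag{25}
$$

Let $\int_{\mathcal C}$ denote the integral over the three infinite rays, with each Hankel function split into its direct and reflected parts on the left. From now on the $\bar Y_j$ are evaluated at $\phi_S$.

For $L>0$ we use $d\tau=r^2d\phi/L$ and (14). These give

$$d\phi\simeq-\tfrac12\omega^{-1/4}z^{-3/4}dz,\qquad e^{-im(\phi-\phi_S)}=1+2im\xi+O(\xi^2).$$

Relative to the $\mathcal D_2$ term, the $\mathcal D_1$ and $\mathcal D_0$ terms in (18) are of order $\xi$ and $\xi^2$. Hence

$$
\tilde h_{\ell m}=\frac{\pi k\mu L\,e^{i\omega u_S}}{\omega^{3/4}}
\Big[\bar Y_2\!\int_{\mathcal C}\!z^{-3/4}g_2\,dz
+\frac{2i}{\omega^{1/4}}\!\int_{\mathcal C}\!z^{-1/2}\big(m\bar Y_2g_2+\sqrt\Lambda\,\bar Y_1g_1\big)dz+O(\omega^{-1/2})\Big].
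\tag{26}
$$

For $L=0$ only the $\mathcal D_0$ term is present, and (15) gives

$$
\tilde h_{\ell m}=-\frac{2\pi k\mu\sqrt{N\Lambda}\,\bar Y_0\,e^{i\omega u_S}}{\omega^{7/4}}\Big[\int_{\mathcal C}z^{1/4}g_0\,dz+O(\omega^{-1/4})\Big].
\tag{27}
$$

### D. Some properties of the diffraction integral

The integrals in (26) and (27) reduce to the entire function

$$I(a)=\int_{\mathcal C}z^{a-1}H_0(z)\,dz .$$

For $0<a<1$ we can move the junction of the rays to the origin. We then rotate each ray until its Hankel function becomes the modified Bessel function $K_0$. With $b=e^{i\pi a/2}$, the Mellin transform of $K_0$ [17] gives

$$
\int_0^\infty\zeta^{a-1}H_0^{(1,2)}(\zeta)\,d\zeta=\mp\frac{i}{\pi}\,b^{\pm1}\,2^{a-1}\Gamma(a/2)^2 .
$$

On the left we put $z=\zeta e^{-i\pi}$ and use the connection formula. Adding the three pieces and applying the reflection formula for $\Gamma$, we obtain

$$
I(a)=-\frac i\pi\,2^{a-1}\Gamma(a/2)^2\,(b-2b^{-1}+b^{-3})=\frac{2^{a+1}\pi i\,e^{-i\pi a/2}}{\Gamma(1-a/2)^2}.
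\tag{28}
$$

By analyticity this holds for all $a$. In particular, $I(a+1)=-(a-1)^2I(a-1)$.

In an integration by parts on $\mathcal C$, the boundary terms at the junction cancel. Since $H_1=-H_0'$, this gives $\int_{\mathcal C}z^{a-1}H_1\,dz=(a-1)I(a-1)$. Therefore

$$
\begin{aligned}
\int_{\mathcal C}z^{a-1}g_1\,dz&=\tfrac{2a}3\,I(a)-\tfrac i3(a-1)(2a-1)\,I(a-1),\\
\int_{\mathcal C}z^{a-1}g_0\,dz&=\tfrac{4a-3}6\,I(a)-\tfrac i6(a-1)(4a-5)\,I(a-1).
\end{aligned}
\tag{29}
$$

We need the first line at $a=1/2$ and the second at $a=5/4$. The results are $\frac13I(1/2)$ and $\frac13I(5/4)$.

## IV. The universal pattern of plunge waveforms

### A. The spectrum

Inserting (28) and (29) into (26) and (27), and restoring $M$, proves our main result.

**Theorem.** *Fix a plunge and a multipole $(\ell,m)$, and let $\omega\to+\infty$. If $L>0$, then*

$$
\tilde h_{\ell m}=\mu L\,e^{i\omega v_S-4\pi M\omega}
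\left[\frac{a_0\bar Y_2}{(M\omega)^{3/4}}+\frac{a_1\big(m\bar Y_2+\frac13\sqrt\Lambda\,\bar Y_1\big)}{M\omega}+O\big((M\omega)^{-5/4}\big)\right].
\tag{30}
$$

*If $L=0$, then*

$$
\tilde h_{\ell m}=\mu M\sqrt{N\Lambda}\;\bar Y_0\,e^{i\omega v_S-4\pi M\omega}\left[\frac{b_0}{(M\omega)^{7/4}}+O\big((M\omega)^{-2}\big)\right].
\tag{31}
$$

*The harmonics are evaluated at $(\pi/2,\phi_S)$, and*

$$
a_0=-\frac{2^{3/4}\pi^{5/2}e^{i\pi/8}}{\Gamma(7/8)^2},\qquad
a_1=-\frac{4i\pi^{5/2}}{\Gamma(3/4)^2},\qquad
b_0=\frac{2^{11/4}\pi^{5/2}e^{-3\pi i/8}}{3\,\Gamma(3/8)^2}.
\tag{32}
$$

We add two remarks.

i) *The decay rate is always attained.* Suppose that $\bar Y_2=0$. The raising operator shows that ${}_{-1}Y$ is then a nonzero multiple of $\partial_\theta\,{}_{-2}Y$ at the equator. This cannot also vanish, because ${}_{-2}Y$ solves a regular second-order equation there. So the two terms in (30) never vanish together. For $L=0$, Eq. (18) shows that a multipole with $\bar Y_0=0$ vanishes identically.

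ii) *Universality.* In the displayed terms the orbit enters only through the factor $L$, a time translation $v_S$ and a rotation $\phi_S$. After these are removed, a quasi-circular plunge, an eccentric plunge and a fast non-radial capture share the same two terms.

### B. The waveform in complex time

**Corollary.** *Every multipole that is not identically zero is holomorphic for $|\mathrm{Im}\,u|<4\pi M$, and in no wider strip. It is continuous on the closed strip except possibly at $u_S=v_S+4\pi iM$ and $\bar u_S$, and it is singular at both points. For $L>0$, put $\varepsilon=(u-u_S)/M$. As $\varepsilon\to0$ with $-\pi<\arg\varepsilon<0$,*

$$
h_{\ell m}=\frac{\pi^{3/2}\mu L}{M}\left[-\frac{\Gamma(1/4)\,\bar Y_2}{2^{1/4}\,\Gamma(7/8)^2}\,\varepsilon^{-1/4}
+\frac{2i\big(m\bar Y_2+\frac13\sqrt\Lambda\,\bar Y_1\big)}{\Gamma(3/4)^2}\ln\varepsilon\right]+O(1).
\tag{33}
$$

*For $L=0$, it is $dh_{\ell m}/du$ that diverges as $\varepsilon^{-1/4}$.*

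**Proof.** Split $\tilde h_{\ell m}$ with a smooth cutoff. The bounded frequencies give an entire function, by the Paley–Wiener–Schwartz theorem. By the Theorem and equatorial symmetry, the high positive frequencies give a function holomorphic for $\mathrm{Im}\,u<4\pi M$. The high negative frequencies give one holomorphic for $\mathrm{Im}\,u>-4\pi M$.

The remainder in (30) is integrable at $\mathrm{Im}\,u=4\pi M$, so its contribution is continuous up to that line. For the two explicit terms we use

$$
\int_1^\infty y^{-3/4}e^{-iy\varepsilon}dy=\Gamma(\tfrac14)(i\varepsilon)^{-1/4}+O(1),\qquad
\int_1^\infty y^{-1}e^{-iy\varepsilon}dy=-\ln\varepsilon+O(1).
$$

Both integrals are continuous up to the real $\varepsilon$ axis away from zero. This gives (33), and remark i) shows that $u_S$ is a true singularity.

For $L=0$, apply the same argument to $-i\omega\tilde h_{\ell m}$. The remainder then contributes $O(|\ln\varepsilon|)$. The point $\bar u_S$ follows by symmetry. ∎

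This is a quantitative form of simplicity. At every real time, the Taylor series of $h_{\ell m}$ has radius of convergence at least $4\pi M$. Removing all frequencies $|\omega|>\Omega$ changes the waveform by $O(\Omega^{-3/4}e^{-4\pi M\Omega})$, uniformly in time.

#### 1. Comparison with the Airy model

The complex signal of Ref. [1] can be written as $a(t)e^{i\varphi_0}(\mathrm{Ai}+i\,\mathrm{Bi})(\tau(t))$, where $\tau(t)$ now denotes their reparametrized time. The function $\mathrm{Ai}+i\,\mathrm{Bi}$ has no real zeros. Its argument increases from $-\infty$, with derivative $1/[\pi(\mathrm{Ai}^2+\mathrm{Bi}^2)]$.

Any non-vanishing signal with increasing phase can therefore be put in this form up to an arbitrarily chosen time $t_c$, with $\tau(t_c)=0$. As long as $a$, $\tau$ and $\varphi_0$ are free, the formula does not determine a caustic time. The testable content of the model is its geometric optics limit.

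For Schwarzschild plunges, our results decide that limit. Each multipole is analytic at all real times and has exponentially small high-frequency content. There is no real caustic and no $\omega^{1/6}$ law. Folds are present in the complexified orbit, but Proposition 1 keeps them outside the strip.

The idea that universality comes from diffraction at a degenerate point does survive. The germ is the quartic (16), and the diffraction integral is (28). A quartic is not generic in the Arnol'd–Thom classification with one control parameter. It persists here because every plunge ends at $r=0$, where the wave equation is singular too.

The exponent $-1/4$ in (33) coincides with that of the post-Newtonian chirp amplitude. The two have different origins, and we claim no connection between them.

#### 2. The distinguished time and the start of the ringdown

The real waveform determines $v_S$, since $\arg\tilde h_{\ell m}=\omega v_S+O(1)$. This time is the same for all multipoles. For the plunge of Example 2, Eq. (6) at $s=\sqrt2$ places it $8.61M$ after the retarded time of the light-ring crossing.

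This agrees with Kuntz's start time of the overtone sum, which he finds $9.4M$ after the peak of $|h_{22}|$ [13]. The expectation of Ref. [1] that a distinguished time follows the peak is thus borne out, with $v_S$ in place of the zero of the Airy argument.

Proposition 1 also proves the property of the orbit that Ref. [13] checked numerically. By Schwarz reflection, the trajectory is holomorphic in $q=e^{-u/4M}$ on the whole plane cut along $q\le-e^{-v_S/4M}$, with $\mathrm{Re}\,r>0$ there. Its near-horizon expansion therefore has radius of convergence exactly $e^{-v_S/4M}$, for every plunge.

#### 3. The greybody exponent

Proposition 2 gives $|\mathcal R|\sim2e^{-4\pi M\omega}$. For $L>0$ and $\bar Y_2\ne0$, it follows that

$$
|\tilde h_{\ell m}|\sim\frac{|a_0|}{2}\,\mu L\,|\bar Y_2|\,\frac{|\mathcal R|}{(M\omega)^{3/4}} .
\tag{34}
$$

This is the functional form fitted in Ref. [9]. For Schwarzschild plunges it is asymptotically exact, with exponent $3/4$, or $7/4$ for radial infall.

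The energy spectrum of such a multipole is proportional to $\omega^{1/2}e^{-\omega/T_H}$, where $T_H=1/(8\pi M)$ is the Hawking temperature. For radial infall it is proportional to $\omega^{-3/2}e^{-\omega/T_H}$. These are the limiting forms of the kinds of fit made in Refs. [7, 8], in the non-spinning case.

## V. Conclusions

We have derived the geometric optics limit of a merger waveform in the small-mass-ratio regime, for every plunge into a Schwarzschild black hole and every multipole. The signal is simple in that it has no singularity within $4\pi M$ of the real time axis. It is universal in that its nearest singularity comes from the geometry at $r=0$, which fixes the exponent and the coefficient. The result applies to the complete signal, so no separate ringdown has to be attached. Only exterior data enter Eq. (18), and the interior appears through their analytic continuation.

The result has definite limits. It is first order in the mass ratio and assumes a non-rotating black hole, so it does not decide what happens for comparable masses. The error bounds are not uniform in $\ell$, nor as $L\to0$ or $E\to\infty$, and we make no claim about the sum over all multipoles. Corrections to the prefactor fall only as $(M\omega)^{-1/4}$, so Eq. (30) is not a template for the frequency band of current detectors. The width of the strip is exact and is unaffected by this slow convergence.

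The natural next case is Kerr, where generic geodesics miss the ring singularity and the argument of Sec. II does not apply. The small margin in Eq. (7) leaves open whether a complex fold becomes the dominant singularity once the black hole spins.
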